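\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Inv}{\dot{\mathcal{S}}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\chr}{\mathsf{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\HD}{\mathbf{HD}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
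\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\tikzset{
anchorbase/.style={baseline={([yshift=-0.5ex]current bounding box.center)}},
usual/.style={line width=1.0pt},
over/.style={preaction={draw=white,line width=5.0pt},line width=1.0pt}}

\title{A Short Proof of the Vanishing of Temperley-Lieb Invariants\\ of 4-Dimensional 2-Handlebodies in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'ecoppet and Ha\"ioun proved that the height two mixed Verlinde category at a primitive fourth root of unity, in characteristic $p>3$, is chromatic degenerate, and that its invariant of 4-dimensional 2-handlebodies vanishes on $\mathbb{C}P^2$, $\overline{\mathbb{C}P}^2$, and $S^2\times S^2$. We deduce these results from one fusion rule and the Kauffman bracket expansion of two crossings. The same argument shows that the invariant vanishes on every non-empty Kirby diagram without dotted circles.
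\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In Lickorish's construction \cite{Lic} of the Reshetikhin-Turaev invariants \cite{RT}, one evaluates a surgery link by labeling its components with a linear combination of objects of the Temperley-Lieb category, now called the Kirby color. Costantino, Geer, Ha\"ioun, and Patureau-Mirand \cite{CGHPM} gave a 4-dimensional version of this construction for any unimodular finite ribbon tensor category $\B$, with a \emph{chromatic morphism} in place of the Kirby color. It produces a functor $\Sk_{\B}$ on cobordisms built from 2-, 3-, and 4-handles, and thus an invariant $\Inv_{\B}$ of 4-dimensional 2-handlebodies. Invariants of the same kind were obtained by other means in \cite{BdR}. When $\B$ is \emph{chromatic non-degenerate}, the functor extends over 1-handles.

By Gompf's stabilization theorem \cite{Gom}, a multiplicative invariant can only see exotic smooth structures if it is zero on $S^2\times S^2$. This led D\'ecoppet and Ha\"ioun \cite{DH} to the mixed Verlinde categories $\Ver_{p^{(n)}}^{\zeta^{1/2}}$, which were constructed in \cite{STWZ} following \cite{BEO,Cou} and studied in \cite{Dec}. They established the required vanishing for $n=2$ and $\zeta$ a primitive fourth root of unity. Their proof develops a recoupling theory for the mixed Jones-Wenzl projectors: it determines fusion idempotents, double braidings, twists, encirclements, and cutting morphisms, and then evaluates each diagram in turn. We show that none of these computations is needed for their two main theorems.

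\subsection*{Results}
\addcontentsline{toc}{subsection}{Results}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>2$ and, as in \cite{DH}, $\zeta\in\kk$ is a primitive fourth root of unity with a chosen square root $\zeta^{1/2}$. We put $\B:=\Ver_{p^{(2)}}^{\zeta^{1/2}}$, and write $\Sk$ and $\Inv$ for the associated functor and invariant.

\begin{maintheorem}\label{thm:A}
If $p>3$, then $\B$ is chromatic degenerate, and $\Sk:\HD_4^{2,3,4}\to\Vect$ has no extension to a symmetric monoidal functor $\HD_4^{1,2,3,4}\to\Vect$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
If $p>3$, then $\Inv(W)=0$ for every 2-handlebody $W$ obtained by attaching 2-handles to the 4-ball along a non-empty framed link. In particular,
$$\Inv(\mathbb{C}P^2)=\Inv(\overline{\mathbb{C}P}^2)=\Inv(S^2\times S^2)=0\,.$$
\end{maintheorem}

\noindent Theorem \ref{thm:A} and the three displayed equalities are the main theorems of \cite{DH}. The equalities are what is meant there by the invariant not being subject to stabilization. To our knowledge, the statement for arbitrary links is new.

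The proof has two steps. Let $V$ be the generating object. The odd tensor powers of $V$ are semisimple, with simple summands $P_1,\dots,P_{p-1}$, and so they have an ordinary Kirby color $\omega$. We first show that the chromatic morphism amounts to labeling a knot by $\omega$, once as it stands and once after sliding a strand over it. We then show that \emph{any} knot labeled by $\omega$ evaluates to zero. Indeed, two extra parallel copies of a knot can be erased at the cost of a factor $0$ or $4$, and it follows that $\omega$ acts as $V$ multiplied by $\sum_a a^2$ or by $\sum_a(-1)^{a-1}a^2$. Both sums vanish in $\kk$.

Several of the ideas have been used before. Kirby colors weighted by modified dimensions, and the use of a handle slide to reach a semisimple degree of a graded category, come from \cite{CGP}. The crossing change in Lemma \ref{lem:double} is the degree two case of the skew transparency of Chebyshev polynomials, due to Bonahon-Wong \cite{BW} and L\^e \cite{Le}. The chromatic morphism of Proposition \ref{prop:chromatic} is the one found in \cite[Section 3.3]{DH}, although we verify it differently. The sum of squares also appears in \cite{DH}, as does the handle cancellation that ends the proof of Theorem \ref{thm:A}. We prove all of these steps here. What we take from the literature is the construction of $\Sk$ and that of $\B$, recalled in Sections \ref{sec:topology} and \ref{sub:projectives}.

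\subsection*{Further Directions}
\addcontentsline{toc}{subsection}{Further Directions}

By Theorem \ref{thm:B}, the scalar $\Inv$ does not distinguish any two knot traces, and a search for exotic phenomena with it has to involve dotted circles. It is conjectured in \cite{DH} that the vanishing persists at other heights and roots of unity. We do not address this conjecture, as our first step relies on the semisimplicity of all odd tensor powers of $V$.

\section{Topological Background}\label{sec:topology}

This section collects the definitions from \cite{CGHPM}, in the form used in \cite[Section 1]{DH}. They apply to any unimodular finite ribbon tensor category $\B$.

\subsection{Chromatic Morphisms and Red Circles}

Fix a non-zero modified trace $\mt$ on the projective objects of $\B$. It is cyclic, and it satisfies $\mt(f)=\mt(\mathsf{pTr}(f))$ for $P$ projective and $f\in\End(P\otimes Y)$, where $\mathsf{pTr}$ is the partial trace over $Y$. For $P$ projective and $Y$ arbitrary, the pairing $(f,g)\mapsto\mt(g\circ f)$ between $\Hom(P,Y)$ and $\Hom(Y,P)$ is non-degenerate \cite{GKP}. \emph{Dual bases} always refer to this pairing. The cutting morphism of $P$ is $\Lambda_P=\sum_i x_i\circ x^i$, where $x^i:P\to\one$ and $x_i:\one\to P$ are dual bases.

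\begin{Definition}
Let $G$ be a projective generator and $P$ a projective object. A \emph{chromatic morphism} based at $P$ is an element $\chr\in\End(G\otimes P)$ such that, for all projective $X$,
$$(\id_X\otimes\mathrm{ev}_G\otimes\id_P)\circ(\Lambda_{X\otimes G^*}\otimes\chr)\circ(\id_X\otimes\mathrm{coev}_G\otimes\id_P)=\id_{X\otimes P}\,,$$
where $\mathrm{ev}_G:G^*\otimes G\to\one$ and $\mathrm{coev}_G:\one\to G^*\otimes G$.
\end{Definition}

Bending the $G^*$-strand turns the bases $x^i$ and $x_i$ for $X\otimes G^*$ into bases $f_i:X\to G$ and $g_i:G\to X$. These are dual because $g_i\circ f_j=\mathsf{pTr}(x_i\circ x^j)$. The defining equation therefore reads
\begin{equation}\label{eq:chromatic}
\sum_i\,(g_i\otimes\id_P)\circ\chr\circ(f_i\otimes\id_P)=\id_{X\otimes P}\,.
\end{equation}
Note that $\chr\otimes\id_Y$ is then a chromatic morphism based at $P\otimes Y$.

We write $\langle T\rangle$ for the morphism of $\B$ represented by a ribbon graph $T$ in $\mathbb{R}^2\times[0,1]$. If $T$ has an edge with a projective label $P$, we allow it to have closed \emph{red} components as well. A red component is \emph{turned blue} by labeling it with $G$, bringing the $P$-edge next to it, and inserting a coupon $\chr$ on these two strands. It is shown in \cite{CGHPM} that, up to skein relations, the outcome depends neither on $G$ and $\chr$ nor on the edge and the place where the coupon is inserted.

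\begin{Definition}
For $X$ projective, let $\Delta_0^X\in\End(X)$ be the value of a vertical $X$-strand encircled by a $0$-framed red meridian. The category $\B$ is \emph{chromatic degenerate} if $\Delta_0^{P_{\one}}=0$, where $P_{\one}$ is the projective cover of $\one$.
\end{Definition}

\noindent The meridian slides past any coupon on the strand, so $\Delta_0^X$ is natural in $X$.

\subsection{The Functor and the Invariant}

The category $\HD_4^{k,\dots,4}$ has closed oriented 3-manifolds as objects. Its morphisms are generated by diffeomorphisms and by attachments of handles of index at least $k$, subject to the relations of \cite{Juh}. The only ones we use are that diffeomorphisms are invertible, and that the composite of two cancelling handles is a diffeomorphism.

The functor $\Sk:\HD_4^{2,3,4}\to\Vect$ sends a 3-manifold to its admissible skein module, which is spanned by the ribbon graphs with a projective edge in each component of the manifold. A 2-handle acts by pushing a skein off the attaching circle and adding the belt circle in red. The 4-handle acts by the non-zero linear form $\tilde{\mt}:\Sk(S^3)\to\kk$ that sends the closure of a graph $T$ with projective boundary label to $\mt(\langle T\rangle)$. We will not need 3-handles.

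Let $W$ be the 2-handlebody obtained from the 4-ball by attaching 2-handles along a framed link $L$. Its invariant is
\begin{equation}\label{eq:invariant}
\Inv(W)=\tilde{\mt}(\Gamma_0\sqcup L_{\red})\,,
\end{equation}
where $\Gamma_0$ is the closure of $\Lambda_{P_{\one}}$, placed in a ball away from $L$. As in \cite{DH}, the symbols $\mathbb{C}P^2$, $\overline{\mathbb{C}P}^2$, and $S^2\times S^2$ stand for the 2-handlebodies given by the unknots with framing $\pm1$ and by the $0$-framed Hopf link.

\section{Temperley-Lieb with Loop Value Zero}

From now on $\B=\Ver_{p^{(2)}}^{\zeta^{1/2}}$. In the Temperley-Lieb category $\TL^{\zeta^{1/2}}$, a crossing is the sum of its two smoothings with coefficients $\zeta^{\pm1/2}$, and a circle has the value $-\zeta-\zeta^{-1}=0$.

\subsection{The Projective Objects}\label{sub:projectives}

The Cauchy completion of $\TL^{\zeta^{1/2}}$ is the category $\Tilt^{\zeta^{1/2}}$ of tilting modules for quantum $\mathfrak{sl}_2$, whose indecomposable objects are the $\mathrm{T}(v)$ with $v\geq0$. By construction \cite[Section 5]{STWZ}, \cite{Dec}, the category $\B$ is a unimodular finite ribbon tensor category with a full ribbon functor $\Tilt^{\zeta^{1/2}}\to\B$. This functor kills $\mathrm{T}(v)$ for $v\geq2p-1$, and it sends $\mathrm{T}(1),\dots,\mathrm{T}(2p-2)$ to the indecomposable projective objects.

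Let $V$ be the image of the generator $\mathrm{T}(1)$. Then the projective objects of $\B$ are the direct sums of summands of the $V^{\otimes m}$ with $m\geq1$, and the morphisms between tensor powers of $V$ are spanned by Temperley-Lieb diagrams. In particular, there are no non-zero morphisms between an odd and an even power. We write $\cap:V\otimes V\to\one$ and $\cup:\one\to V\otimes V$ for the cap and the cup, and we put $\mathrm{U}:=\cup\circ\cap$. Closing the right strand of $\mathrm{U}$ gives $\mathsf{pTr}(\mathrm{U})=\id_V$.

Let $P_a$ be the image of $\mathrm{T}(2a-1)$, so that $P_1=V$ and $P_p=0$, and set $P_0:=0$. For $1\leq a\leq p$, the tilting module $\mathrm{T}(2a-1)$ is a simple Weyl module \cite[Proposition 3.3]{STWZ}. As tilting modules are determined by their characters, the Clebsch-Gordan rule gives, for $1\leq a,b\leq p-1$,
\begin{equation}\label{eq:fusion}
P_a\otimes V\otimes V\cong P_{a-1}\oplus P_a^{\oplus2}\oplus P_{a+1}\,,\qquad \dim\Hom(P_a,P_b)=\delta_{a,b}\,.
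\end{equation}
By induction, each odd power of $V$ is a direct sum of $P_a$'s, and each class $[P_a]$ in the split Grothendieck ring is an integer combination of odd powers of $[V]$.

We normalize the modified trace by $\mt(\id_V)=1$ and put $\mathsf{d}_a:=\mt(\id_{P_a})$. Since $\dim V=0$, Equation \eqref{eq:fusion} gives $\mathsf{d}_{a-1}+2\mathsf{d}_a+\mathsf{d}_{a+1}=0$. Hence $\mathsf{d}_a=(-1)^{a-1}a$.

\subsection{Doubling a Knot}

A \emph{$V$-tangle} is a framed tangle with all its components labeled by $V$. Let $D$ be a $V$-tangle and $K$ a framed knot in its complement. We write $K_X$ for $K$ labeled by an object $X$, so that $K_{V^{\otimes m}}$ consists of $m$ parallel copies of $K$. The morphism $\langle D\cup K_X\rangle$ is additive in $X$, and we extend it linearly to combinations of classes $[X]$. All diagrams have the blackboard framing.

\begin{Lemma}\label{lem:double}
Suppose that $K$ passes under $D$ at exactly $r$ crossings of a diagram. Then $\langle D\cup K_{V\otimes V}\rangle$ equals $0$ if $r$ is even, and $4\langle D\rangle$ if $r$ is odd.
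\end{Lemma}
\begin{proof}
Consider a place where the two copies of $K$, drawn vertically, cross over a strand of $D$. Smoothing both crossings gives
$$
\begin{tikzpicture}[anchorbase,scale=0.5]
\draw[usual] (-1.5,0) -- (1.5,0);
\draw[over] (-0.5,-1) -- (-0.5,1);
\draw[over] (0.5,-1) -- (0.5,1);
\end{tikzpicture}
\ =\ \zeta\cdot
\begin{tikzpicture}[anchorbase,scale=0.5]
\draw[usual] (-0.5,-1) to[out=90,in=0] (-1.5,0);
\draw[usual] (-0.5,1) to[out=270,in=90] (0.5,-1);
\draw[usual] (0.5,1) to[out=270,in=180] (1.5,0);
\end{tikzpicture}
\ +\ \zeta^{-1}\cdot
\begin{tikzpicture}[anchorbase,scale=0.5]
\draw[usual] (-0.5,1) to[out=270,in=0] (-1.5,0);
\draw[usual] (-0.5,-1) to[out=90,in=270] (0.5,1);
\draw[usual] (0.5,-1) to[out=90,in=180] (1.5,0);
\end{tikzpicture}
\ +\
\begin{tikzpicture}[anchorbase,scale=0.5]
\draw[usual] (-0.5,-1) to[out=90,in=0] (-1.5,0);
\draw[usual] (0.5,-1) to[out=90,in=180] (1.5,0);
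\draw[usual] (-0.5,1) -- (-0.5,0.8) arc(180:360:0.5) -- (0.5,1);
\end{tikzpicture}
\ +\
\begin{tikzpicture}[anchorbase,scale=0.5]
\draw[usual] (-0.5,1) to[out=270,in=0] (-1.5,0);
\draw[usual] (0.5,1) to[out=270,in=180] (1.5,0);
\draw[usual] (-0.5,-1) -- (-0.5,-0.8) arc(180:0:0.5) -- (0.5,-1);
\end{tikzpicture}\ .
$$
In each of the last two terms, the copies of $K$ have become a finger of $D$ that runs once along $K$. Pulling the finger back leaves $D$. If $K$ crosses under $D$ instead, we get the same expansion with $\zeta$ and $\zeta^{-1}$ exchanged. As $\zeta+\zeta^{-1}=0$, the two expansions add up to $4\langle D\rangle$. In other words,
$$\langle D\cup K_{V\otimes V}\rangle-2\langle D\rangle$$
changes sign whenever we switch a crossing between $K$ and $D$. After $r$ switches $K$ lies above $D$, so its double can be moved away from $D$. The double then evaluates to zero, because each of its smoothings contains a circle. Thus the displayed difference equals $(-1)^r\cdot(-2\langle D\rangle)$.
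\end{proof}

\subsection{The Odd Kirby Color}

Set $\omega:=\sum_{a=1}^{p-1}\mathsf{d}_a[P_a]$.

\begin{Proposition}\label{prop:omega}
If $p>3$, then $\langle D\cup K_{\omega}\rangle=0$ for every $V$-tangle $D$ and every framed knot $K$ in its complement.
\end{Proposition}
\begin{proof}
Choose a diagram in which $K$ passes $r$ times under $D$ and has $s$ self-crossings. A further parallel copy of $K$ passes $r+ms$ times under the $V$-tangle $D\cup K_{V^{\otimes m}}$. For odd $m$, this number has the parity of $r+s$. By Lemma \ref{lem:double}, there is therefore a single $\kappa\in\{0,4\}$ such that
$$\langle D\cup K_{X\otimes V\otimes V}\rangle=\kappa\,\langle D\cup K_X\rangle$$
for all odd powers $X$ of $V$. By linearity, the same holds for $X=P_a$. So, by Equation \eqref{eq:fusion}, the morphisms $y_a:=\langle D\cup K_{P_a}\rangle$ satisfy
$$y_0=0\,,\qquad y_{a-1}+2y_a+y_{a+1}=\kappa\,y_a\,.$$
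The solution is $y_a=(-1)^{a-1}a\,y_1$ if $\kappa=0$, and $y_a=a\,y_1$ if $\kappa=4$. Accordingly, $\langle D\cup K_\omega\rangle$ is $y_1$ multiplied by
\begin{equation}\label{eq:sums}
\sum_{a=1}^{p-1}a^2=\frac{(p-1)p(2p-1)}{6}\qquad\text{or}\qquad\sum_{a=1}^{p-1}(-1)^{a-1}a^2=-\frac{(p-1)p}{2}\,.
\end{equation}
Both integers are divisible by $p$ when $p>3$.
\end{proof}

\section{The Associated Invariants}

\subsection{From the Kirby Color to the 2-Handle}

Every positive power of $V$ is a direct sum of objects $P_a$ or of objects $P_a\otimes V$. Hence $G:=\bigoplus_{a=1}^{p-1}\big(P_a\oplus(P_a\otimes V)\big)$ is a projective generator.

\begin{Proposition}\label{prop:chromatic}
Let $\chr\in\End(G\otimes V)$ be the block diagonal morphism that acts by $\mathsf{d}_a\cdot\id$ on $P_a\otimes V$ and by $\mathsf{d}_a\cdot\id_{P_a}\otimes\mathrm{U}$ on $(P_a\otimes V)\otimes V$. Then $\chr$ is a chromatic morphism based at $V$.
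\end{Proposition}
\begin{proof}
Let $Y$ be a direct sum of $P_b$'s, and let $f_{a,i}:Y\to P_a$ and $g_{a,i}:P_a\to Y$ be dual bases. Then
\begin{equation}\label{eq:resolution}
\sum_{a,i}\mathsf{d}_a\cdot g_{a,i}\circ f_{a,i}=\id_Y\,.
\end{equation}
Indeed, the left side does not depend on the bases and is additive in $Y$. For $Y=P_b$, only $a=b$ contributes, with the dual bases $\id$ and $\mathsf{d}_b^{-1}\cdot\id$.

Equation \eqref{eq:chromatic} is likewise additive in $X$, so it suffices to check it for $X=V^{\otimes m}$ with $m\geq 1$. If $m$ is odd, only the summands $P_a$ of $G$ contribute, and \eqref{eq:chromatic} is \eqref{eq:resolution} for $Y=X$, tensored with $\id_V$.

If $m$ is even, only the summands $P_a\otimes V$ contribute. Bending a strand identifies the morphisms $f:X\to P_a\otimes V$ and $g:P_a\otimes V\to X$ with the morphisms
$$\hat f:=(\id_{P_a}\otimes\cap)\circ(f\otimes\id_V):X\otimes V\to P_a\,,\qquad\hat g:=(g\otimes\id_V)\circ(\id_{P_a}\otimes\cup):P_a\to X\otimes V\,,$$
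and we have
$$\hat g\circ\hat f=(g\otimes\id_V)\circ(\id_{P_a}\otimes\mathrm{U})\circ(f\otimes\id_V)\,.$$
Since $\mathsf{pTr}(\mathrm{U})=\id_V$, it follows that $\mt(\hat g\circ\hat f)=\mt(g\circ f)$, so that dual bases correspond to dual bases. Thus \eqref{eq:chromatic} is \eqref{eq:resolution} for the odd power $Y=X\otimes V$.
\end{proof}

\begin{Theorem}\label{thm:red}
Let $p>3$. If $D$ is a non-empty $V$-tangle and $L$ is a non-empty framed link in its complement, then $\langle D\cup L_{\red}\rangle=0$.
\end{Theorem}
\begin{proof}
Turn a component $K$ of $L$ blue, using a strand of $D$ and the morphism $\chr$ above. The summands $P_a$ of $G$ contribute $K_\omega$ and leave $D$ unchanged. The summands $P_a\otimes V$ contribute $K_\omega$ together with a parallel copy of $K$ labeled by $V$, which $\mathrm{U}$ joins to $D$. So we have the skein relation
\begin{equation}\label{eq:red}
D\cup K_{\red}=D\cup K_\omega+D'\cup K_\omega\,,
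\end{equation}
where $D'$ is a $V$-tangle obtained by sliding $D$ over $K$. Apply this to every component of $L$. On all components but one, expand $\omega$ as a polynomial in $[V]$, that is, as a combination of parallel copies labeled by $V$. What remains is a linear combination of terms $\langle D''\cup K_\omega\rangle$ with $D''$ a $V$-tangle. These vanish by Proposition \ref{prop:omega}.
\end{proof}

\subsection{The Obstruction to the 1-Handle}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Taking for $D$ the identity tangle on $m\geq1$ strands, Theorem \ref{thm:red} gives $\Delta_0^{V^{\otimes m}}=0$. By naturality, $\Delta_0^X=0$ for every projective $X$. In particular, $\B$ is chromatic degenerate.

Let $W_1:S^3\to S^2\times S^1$ be a 1-handle, and let $W_2:S^2\times S^1\to S^3$ be the cancelling 2-handle, attached along $\{*\}\times S^1$ with the product framing. If $\Sk$ extended to $\HD_4^{1,2,3,4}$, then the image of $W_2\circ W_1$ would be invertible, and $\Sk(W_2)$ would be surjective. As $\tilde{\mt}\neq0$, it is enough to show that $\tilde{\mt}\circ\Sk(W_2)=0$.

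Push an admissible skein off the attaching circle, into the complementary solid torus, and isotope it so that a projective edge crosses a meridian disk. It is then the closure of some $f\in\End(X)$ with $X$ projective. The belt circle of $W_2$ is a $0$-framed meridian of this solid torus. Therefore $\tilde{\mt}\circ\Sk(W_2)$ sends the skein to $\mt(\Delta_0^X\circ f)=0$.
\end{proof}

\subsection{Kirby Diagrams without Dotted Circles}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The algebra $\End(V\otimes V)$ is spanned by $\id$ and the nilpotent element $\mathrm{U}$, so $V\otimes V$ is an indecomposable projective object. The space $\Hom(V\otimes V,\one)\cong\End(V)$ is spanned by $\cap$, and $\mt(\mathrm{U})=1$. Hence $P_{\one}=V\otimes V$ and $\Lambda_{P_{\one}}=\mathrm{U}$, so that $\Gamma_0$ is an unknot labeled by $V$. Cutting it open in Equation \eqref{eq:invariant} gives $\Inv(W)=\mt(\langle D\sqcup L_{\red}\rangle)$, where $D$ is a single vertical $V$-strand. This is zero by Theorem \ref{thm:red}.
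\end{proof}

\begin{Remark}
The hypothesis $p>3$ entered only through the first sum in \eqref{eq:sums}, and it cannot be dropped. Take for $K$ the unknot with framing $\pm1$, split from a single strand $D$. The first term of \eqref{eq:red} is then zero. For the second, we have $\kappa=0$ and $\langle D'\cup K_V\rangle=2\zeta^{\mp1}\cdot\id_V$. The invariant is therefore $2\zeta^{\mp1}\sum_{a=1}^{p-1}a^2$, which agrees with \cite[Section 4.1]{DH} and is non-zero for $p=3$.
\end{Remark}

\end{document}
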